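# An exponential bound on Bose-Einstein condensation in Lennard-Jones ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the condensate fraction, $n_0$, of bosons interacting through the Lennard-Jones potential, a standard model of helium. At densities $\rho\sigma^3\ge1/3$ we find $n_0\le C\exp[-c(\rho\sigma^3)^{5/3}/\Lambda]$, where $\Lambda\le1$ is the de Boer parameter and $c,C$ are absolute constants. The bound holds for the exact equilibrium state in the thermodynamic limit, from $T=0$ up to a temperature of the order of the zero-point energy. No lattice, trial function or restriction on defects is assumed. We also prove Gaussian upper and lower bounds on the one-body density matrix at short distances. The constants are not evaluated, so no new numerical limit at 41 bars is claimed.

---

The torsional oscillator experiments of Kim and Chan [1] in 2004 suggested that about 1% of solid helium is superfluid below 200 mK. Diallo *et al.* [2] searched for the accompanying Bose-Einstein condensation (BEC) with neutrons. At 41 bars and 80 mK they obtained $n_0=(-0.10\pm1.20)\%$, and they saw no change in the shape of the momentum distribution. A later measurement gave $n_0=(0.0\pm0.3)\%$ [3]. The oscillator anomaly has since been attributed to elastic stiffening [4,5].

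These limits apply to particular samples and rest on a fitted line shape. Here we ask what limit follows from the Hamiltonian alone. Our main finding is that $n_0$ falls at least exponentially in $\rho^{5/3}$ under compression, whatever structure the atoms adopt. The reason is that a condensate requires the surroundings of an atom to be likely both with and without that atom present. The atom exerts forces on its neighbours, and these cannot be balanced in both cases.

Penrose and Onsager [6] argued that a perfect crystal has no BEC. Andreev and Lifshitz, Reatto, and Chester [7] described how a crystal could have one, and Prokof'ev and Svistunov [8] argued that this requires zero-point vacancies or interstitials. Path integral simulations of small commensurate crystals find an exponentially decaying density matrix [9,10]. An empirical relation between $n_0$ and the zero-point energy has been proposed for strongly correlated planar gases [11].

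Rigorous results are much weaker. Bogoliubov's inequality gives $n_0\le C\hbar^2\rho^{2/3}/(mk_BT)$ [12], which is empty as $T\to0$. Its zero-temperature counterpart needs the structure factor as input [13]. Absence of BEC has been proved for dilute repulsive gases above the ideal gas transition temperature [14]. To our knowledge, it had not been proved even that $n_0\to0$ under compression at $T=0$ for a helium-like potential.

We consider bosons of mass $m$ in a periodic cube of volume $V=L^3$. The pair potential is $4\epsilon[(\sigma/r)^{12}-(\sigma/r)^6]$, summed over periodic images. The de Boer parameter is $\Lambda=\hbar/(\sigma\sqrt{m\epsilon})$. For ⁴He, $\epsilon=10.22$ K, $\sigma=2.556$ Å and $\Lambda=0.43$, and the sample of Ref. [2] has $\rho\sigma^3=0.50$.

We use the grand canonical ensemble, so that vacancies and interstitials form freely. We set $k_B=1$, and $T=0$ means the limit $T\to0$ at fixed $L$. Given the chemical potential $\mu$, define

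$$
\ell=\begin{cases}\sigma,&\mu\le4\epsilon,\\ \sigma(4\epsilon/\mu)^{1/12},&\mu>4\epsilon,\end{cases}
\qquad \eta=\frac{\Lambda}{\sqrt8}\Big(\frac\ell\sigma\Big)^5,\qquad
\Theta=\sqrt2\,\Lambda\epsilon\Big(\frac\sigma\ell\Big)^7 .
$$

For ⁴He, $\Theta>6$ K. The one-body density matrix is $\rho_1(r)=\langle\psi^\dagger(r)\psi(0)\rangle$, with $r\in[-L/2,L/2]^3$. Its eigenvalues are the momentum occupations $N_k$. The letters $c,C$ denote positive constants that may change from line to line.

**Theorem.** *There are absolute constants $c,C,L_0$ such that, for all $\Lambda\le1$, all $\mu$, all $0\le T\le\Theta$ and all $L\ge L_0\ell$,*

$$
\ell^3\rho_1(r)\le C\exp\Big[-\frac c\eta\min\Big(\frac{|r|^2}{\ell^2},1\Big)\Big]. \tag{1}
$$

*For every $q>0$,*

$$
\frac1V\sum_{|k|\le q}N_k\le \frac C{\sigma^{3}}\exp\Big[-\frac c\Lambda\max(1,\rho\sigma^3)^{5/3}\Big]+C\eta^{3/2}\Big(q+\frac1L\Big)^3. \tag{2}
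$$

*For $|r|\le c\ell$,*

$$
\ell^3\rho_1(r)\ge\big(\rho\ell^3-Ce^{-c/\eta}\big)\exp\Big[-\frac{C|r|^2}{\eta\ell^2}\Big]. \tag{3}
$$

*Finally, $\rho\ell^3\le C$ always, and $\rho\ell^3\ge c$ when $\mu\ge4\epsilon$ and $\eta\le c$.*

Letting $L\to\infty$ and then $q\to0$ in (2) gives the bound in the abstract. It also covers a condensate spread over many low momentum states.

For the proof we measure lengths in units of $\ell$ and energies in units of $4\epsilon(\sigma/\ell)^{12}$. The grand canonical Hamiltonian becomes

$$
H=-\eta^2\sum_i\nabla_i^2+W,\qquad W=\sum_{i<j}v_L(x_i-x_j)-\mu N,
$$

where $v_L$ is the periodic sum of $v(x)=|x|^{-12}-b|x|^{-6}$. Either $b=1$ and $\mu\le1$, or $0<b<1$ and $\mu=1$. The temperature satisfies $T=1/\beta\le\eta<1$. It suffices to treat $T>0$.

We write $Y$ for a configuration, and $(x,X)$ for one chosen atom and the remaining ones. Sums over $y\in X$ include periodic images. Put

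$$
u(x,X)=\sum_{y\in X}v(x-y),\qquad d(x,X)=\min\{1,\operatorname{dist}(x,X)\},
$$

and let $u_i,d_i$ be their values for atom $i$.

By comparing volumes, there is a constant $A\ge1$ with the following property. If points $y$ are at least $d$ from each other and from $x$, then

$$
\sum_y|x-y|^{-p}\le Ad^{-p}\qquad(p\ge4). \tag{4}
$$

Let $\chi\ge0$ be nonincreasing. In $\sum_i\chi(d_i)u_i$, assign the attraction of each pair to the member with smaller $d_i$, at the cost of a factor 2. The atoms with $d_j\ge d_i$ are $d_i$-separated, so by (4) the total attraction is at most $2A\sum_i\chi(d_i)d_i^{-6}$. The repulsion in $u_i$ is at least $d_i^{-12}-1$. With $B=2A^2+2$, we obtain

$$
\sum_i\chi(d_i)(u_i-\mu)\ge\sum_i\chi(d_i)\big(\tfrac12d_i^{-12}-B\big). \tag{5}
$$

Since $\sum_id_i^3\le6V/\pi$, the case $\chi=1$ gives $W\ge cN^5/V^4-CN$. The Gibbs state therefore exists.

Let $\Psi_n$ be Bose eigenfunctions of definite particle number, with energies $E_n$ and weights $p_n=e^{-\beta E_n}/Z$. Let $P$ be the resulting distribution of $Y$. For a function $G(x,X)$, define

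$$
\nu(G)=V^{-1}\Big\langle\sum_iG(x_i,Y\setminus x_i)\Big\rangle .
$$

Thus $\nu$ of an event is the number density of atoms for which it occurs, and $\nu(1)=\rho$. An unsubscripted $\nabla$ of a function of configurations acts on all coordinates. We write $[t]_0^1=\min(1,\max(0,t))$.

The basic tool shows that a local arrangement is exponentially rare if some operation lowers its energy. It combines Agmon's method [15] with the energy-entropy inequality for Gibbs states [16], and we derive what is needed.

For a real Lipschitz function $f$, symmetric or not, the eigenvalue equation gives the quadratic form identity

$$
\langle f\Psi_n,(H-E_n)f\Psi_n\rangle=\eta^2\langle\Psi_n,|\nabla f|^2\Psi_n\rangle. \tag{6}
$$

Let $Q$ map states into a Hilbert space with Hamiltonian $H'$, and set

$$
\alpha=\sum_np_n\|Q\Psi_n\|^2,\qquad 
\Delta=\sum_np_n\langle Q\Psi_n,(H'-E_n)Q\Psi_n\rangle,\qquad
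M=\frac{\operatorname{Tr}Q^\dagger e^{-\beta H'}Q}{Z}.
$$

Jensen's inequality gives $M\ge\alpha e^{-\beta\Delta/\alpha}$, that is,

$$
-\Delta\le T\alpha\ln(M/\alpha). \tag{7}
$$

If $H'=H$ and $\|Q\|\le1$, then $M\le1$.

**Lemma 1.** *Let $\lambda$ be $P$ or $\nu$. Let $0\le g\le1$ be Lipschitz with $|\nabla g|\le1/D$, and let $w>0$. Put $\kappa=D\sqrt w/(2\eta)$ and $f=\sinh(\kappa g)/\sinh\kappa$. Suppose some $Q$ has $\alpha=\lambda(f^2)$ and $\Delta\le\eta^2\lambda(|\nabla f|^2)-w\alpha$. Then*

$$
\lambda(g=1)\le Me^{-w/(2\eta)}+\lambda(1)/\sinh^2\kappa .
$$

*Proof.* We have $\lambda(g=1)\le\alpha$, so we may suppose $\alpha>Me^{-w/(2\eta)}$. Then (7) and $T\le\eta$ give $-\Delta\le w\alpha/2$. Hence

$$
\tfrac12w\alpha\le\eta^2\lambda(|\nabla f|^2)\le\tfrac14w\big(\alpha+\lambda(1)/\sinh^2\kappa\big),
$$

and $\alpha\le\lambda(1)/\sinh^2\kappa$. ∎

We first apply this to the removal of an atom. Crowding is measured by

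$$
s(x,X)=\Big(1+\sum_{y\in X}|x-y|^{-4}\Big)^{-1/4}\le d(x,X).
$$

Since $\sum_y(s/|x-y|)^5\le1$, we have $|\nabla_xs|\le1$ and $|\nabla s|\le\sqrt2$.

**Lemma 2.** *We have $\rho\le C$. There is an absolute constant $s_0\in(0,1)$ with $\nu(s<s_0)\le Ce^{-c/\eta}$.*

*Proof.* For $0\le f\le1$, take

$$
(Q\Psi)(x,X)=V^{-1/2}f(x,X)\,(\psi(x)\Psi)(X).
$$

Let $H'=-\eta^2\nabla_x^2+H$, where $H$ acts on $X$. This switches off the interactions of the chosen atom. By (6),

$$
\alpha=\nu(f^2),\qquad \Delta=\eta^2\nu(|\nabla f|^2)-\nu\big(f^2(u-\mu)\big).
$$

The heat kernel and the Bose symmetrizer preserve positivity, so $M$ is at most its value at $f=1$. Expanding $\psi$ in plane waves gives

$$
M\le V^{-1}\sum_ke^{-\beta\eta^2k^2}(1+N_k)\le8\eta^{-3/2}+\rho .
$$

Take $f=1$ and suppose $\rho\ge1$. Then (5) and (7) give

$$
\nu\big(\tfrac12d^{-12}-B\big)\le\rho\,\eta\ln(1+8\eta^{-3/2})\le C\rho .
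$$

By Markov's inequality, $\nu(d\ge c)\ge\rho/2$ for some $c$. These atoms are $c$-separated, so $\rho\le C$.

Next choose $r_0\le1/2$ with $\frac12(2r_0)^{-12}-B\ge1$, and take $g=[2-d/r_0]_0^1$. The corresponding $f^2$ is a nonincreasing function of $d$. By (5), Lemma 1 applies with $w=1$ and gives $\nu(d\le r_0)\le Ce^{-c/\eta}$.

Finally, put $s_0=(1+2Ar_0^{-4})^{-1/4}$ and call an atom *close* if $d\le r_0$. Suppose an atom has $s<s_0$ but is not close. By (4), close atoms contribute more than $Ar_0^{-4}$ to its sum $\sum_y|x-y|^{-4}$. Again by (4), each close atom contributes at most $Ar_0^{-4}$ in total to the sums of all atoms that are not close. Therefore $\nu(s<s_0)\le2\nu(d\le r_0)$. ∎

Call an atom *regular* if $s\ge s_0$. For $p\ge4$ we have $\sum_y|x-y|^{-p}\le s^{-p}$, so

$$
\sum_{y\in X}\|\operatorname{Hess}v(x-y)\|\le C_1\quad\text{whenever }s\ge s_0/8. \tag{8}
$$

To select an atom near a point $z$, put $a=s_0/10$ and

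$$
j_z(x,X)=\min\big\{[2-|x-z|/a]_0^1,\ [2s/s_0-1]_0^1\big\}.
$$

At most one atom of a configuration has $j_z>0$. A regular atom within $a$ of $z$ has $j_z=1$. Averaging over $z$ gives, for any property $\mathcal E$,

$$
\nu(\text{regular},\mathcal E)\le C\sup_zP(\text{a regular atom within $a$ of $z$ has }\mathcal E). \tag{9}
$$

The next lemma shows that the total force $F=-\nabla_xu$ on an atom is almost always small.

**Lemma 3.** *For $0<\varphi\le1$, $\ \nu(|F|\ge\varphi)\le Ce^{-c\varphi^2/\eta}$.*

*Proof.* If $|F|\ge\varphi$, then $F\cdot e\ge\varphi/2$ for one of the six signed coordinate vectors $e$. Fix $e$ and $z$. Let $g(Y)$ be the sum over atoms of

$$
\min\big\{j_z,\ [4F\cdot e/\varphi-1]_0^1\big\}.
$$

At most one term is nonzero, and (8) gives $|\nabla g|\le C/\varphi$.

On the set $\{g>0\}$, let $U$ move the selected atom by $he$, where $h=\varphi\min\{a,1/(8C_1)\}$. Along the move $s>4a$, and (8) keeps $F\cdot e\ge\varphi/8$. Thus $W$ falls by at least $w=h\varphi/8$.

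After the move, this atom is the only one within $2a$ of $z+he$, so $U$ is injective. It also commutes with permutations and is locally a translation. Define $(Q\Psi)(UY)=f(Y)\Psi(Y)$, and $Q\Psi=0$ elsewhere. Then $Q\Psi$ is a Bose function with the same norm and kinetic energy as $f\Psi$.

Lemma 1 applies with $H'=H$, $M\le1$, $w=c\varphi^2$ and $D=c\varphi$. Since probabilities are at most 1, it gives $P(g=1)\le Ce^{-c\varphi^2/\eta}$. Now use (9) and Lemma 2. ∎

We also need each atom to have a neighbour on which it exerts a force. For low $\mu$ this follows because small isolated clusters are unstable. For high $\mu$ it follows because voids are unstable.

**Lemma 4.** *For every $R\ge1$ there is $R'>R$ such that, for large $L$,*

$$
\nu\big(\text{no }y\in X\text{ has }R\le|y-x|\le R'\big)\le Ce^{-c/\eta}.
$$

*The radius $R'$, the constants and the threshold for $L$ depend only on $R$.*

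*Proof.* By Lemma 2 we may consider regular atoms only, and we may assume that $\eta$ is small.

Let $e_n$ be the infimum of the classical energy of $n$ atoms in $\mathbb R^3$ at $b=1$. Let $e_\infty=\inf_ne_n/n\le0$, which is finite by the argument for (5). Place any cluster next to its mirror image so that the closest cross pair is at distance $2^{1/6}$. That pair has energy $-1/4$, and all other cross pairs have negative energy. Hence $2ne_\infty\le e_{2n}\le2e_n-1/4$, or

$$
e_n\ge ne_\infty+1/8. \tag{10}
$$

Put $n_*=1+(2(R+3)/s_0)^4$ and $\delta=1/(32n_*)$.

*Case $\mu\le e_\infty+\delta$.* Here $b=1$. Let $S$ be the shell $R+2\le|y-z|\le R'-2$, and take

$$
g(Y)=\min\Big\{\sum_ij_z(x_i,Y\setminus x_i),\ \operatorname{dist}(Y,S)\Big\}.
$$

If a regular atom within $a$ of $z$ has an empty shell $[R,R']$, then $g=1$.

If $g>0$, then $S$ is empty and the selected atom $x$ has $s>s_0/2$. The ball $\mathcal B$ of radius $R+3$ about $z$ therefore holds $n$ atoms, with $1\le n\le n_*$. For $R'\ge2R+9$, any outside atom $y$ is at least $|y-x|/2$ from each of them. Their attraction to the outside is thus at most

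$$
64\,n_*(R'-3)^{-2}(2/s_0)^4 .
$$

Choose $R'$ and $L$ so that this, together with the attraction among their own periodic images, is at most $1/32$. By (10), deleting these $n$ atoms lowers $W$ by at least $e_n-\mu n-1/32\ge1/16$.

Let $Q\Psi=f\Psi$, regarded as a vector in the tensor product of the Fock spaces inside and outside $\mathcal B$, with at most $n_*$ atoms inside. Let $H'$ be the free kinetic energy inside plus $H$ outside, both with Dirichlet conditions on $\partial\mathcal B$. The function $f\Psi$ meets these conditions because $\partial\mathcal B$ lies in the interior of $S$.

By the min-max principle the outside partition function is at most $Z$. The free one-particle partition function inside is at most $C\eta^{-3/2}$. Hence $M\le C\eta^{-3n_*/2}$. Lemma 1 with $w=1/16$, followed by (9), proves this case.

*Case $\mu>e_\infty+\delta$.* There is a cluster of some size $n$ whose energy minus $\mu n$ is at most $-\delta/2$. For $\mu=1$, take one atom. For $\mu<1$ we have $b=1$, and we take a fixed cluster with energy at most $n(e_\infty+\delta/2)$.

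Replace its points by narrow, smooth, normalized orbitals $\phi_1,\dots,\phi_n$ with disjoint supports, all within a fixed distance $R_c\ge1$ of $z$. For small $\eta$ and large $L$, the expectation of $H$ in the resulting Bose state is at most $-\delta/4$.

Put $s_1=(3+81s_0^{-4})^{-1/4}$. For $t\ge\max(R+2,\,2R_c+1)$, take

$$
g(Y)=\min\big\{[\operatorname{dist}(z,Y)-t+1]_0^1,\ [2s(z,Y)/s_1-1]_0^1\big\}.
$$

If $g>0$, the interaction of the cluster with $Y$ is at most $2^{12}n(t-1)^{-8}(2/s_1)^4$. Fix $t$ so that this is at most $\delta/8$.

Let $Q=\psi^\dagger(\phi_1)\cdots\psi^\dagger(\phi_n)f$ and $H'=H$. The orbitals are created in an empty region, so $Q^\dagger Q=f^2$ and there are no exchange terms. Lemma 1 with $w=\delta/8$ gives

$$
P(g=1)\le Ce^{-c/\eta}. \tag{11}
$$

Take $R'\ge R+2t+2$. Suppose a regular atom $x$ within $a$ of a point $z_0$ has an empty shell $[R,R']$. Let $z$ be a fixed point at distance $R+t+1$ from $z_0$. The ball of radius $t$ about $z$ lies in the empty shell. Also $|z-x|\le2t$, so $|y-x|\le3|y-z|$ for all $y\in X$. The atom $x$ and its images contribute at most 2 to $s(z,Y)^{-4}$. It follows that $s(z,Y)\ge s_1$, and so $g=1$. Equations (9) and (11) finish the proof. ∎

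Equation (11) also gives the lower bound on the density. For that $g$, the event $g<1$ requires either an atom within $t$ of $z$, or $\sum_{|y-z|\ge t}|y-z|^{-4}>2$. By Markov's inequality and translation invariance, $P(g<1)\le C\rho$. Thus $\rho\ge c$ when $\mu=1$ and $\eta$ is small.

The last ingredient is geometric. Moving an atom by $r$ changes its force on every point of a suitable shell.

**Lemma 5.** *There are $c_1\in(0,1]$ and a finite list of shells $[R,R']$ from Lemma 4 with the following property. For large $L$, every $b\in[0,1]$ and every $r\in[-L/2,L/2]^3$, some shell in the list satisfies*

$$
|\nabla v_L(y)-\nabla v_L(y-r)|\ge c_1\min(|r|,1)\quad\text{for all }R\le|y|\le R'.
$$

*Proof.* Put $R_b=(4/b)^{1/6}$ for $b>0$, and $R_b=1$ for $b=0$. For $|y|>R_b$ the radial derivatives $v'$ and $v''$ do not vanish. In that region $\nabla v$ is therefore injective and has an invertible derivative.

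Consider a point $(b,\xi)$ of the compact space $[0,1]\times[0,\infty]$, where $\xi$ stands for $|r|$. If $\xi<\infty$, take $R=R_b+\xi+2$. For unit vectors $e$ and for $y$ in the shell,

$$
\frac{|\nabla v(y)-\nabla v(y-\xi e)|}{\xi}=\Big|\int_0^1\operatorname{Hess}v(y-\theta\xi e)\,e\,d\theta\Big| .
$$

The right side is continuous and positive, including at $\xi=0$. It is thus bounded below, uniformly in $y$ and $e$, on a neighbourhood of $(b,\xi)$.

If $\xi=\infty$, take $R=R_b+1$. For nearby $b$, $|\nabla v(y)|$ is bounded below on the shell, while $\nabla v(y-r)\to0$ uniformly as $|r|\to\infty$.

A finite subcover proves the claim for $v$. Periodic images change the difference by at most $CL^{-8}|r|\le CL^{-7}\min(|r|,1)$. ∎

We can now bound the condensate. Write $\Phi_n(x,X)=(\psi(x)\Psi_n)(X)$. The measure $\nu$ has density $V^{-1}\sum_np_n|\Phi_n|^2$. As in Ref. [6], the density matrix is an overlap,

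$$
\rho_1(r)=V^{-1}\sum_np_n\int dx\,dX\ \overline{\Phi_n(x+r,X)}\,\Phi_n(x,X). \tag{12}
$$

Fix $r\neq0$, take its shell from Lemma 5, and put $\varphi=\frac12c_1\min(|r|,1)$. Define two sets of pairs $(x,X)$, with forces evaluated in the configuration $X\cup\{x\}$.

- $\mathcal D_1$: the atom $x$ is irregular, or its shell is empty, or an atom of $X$ within $R'$ of $x$ feels a force of size at least $\varphi$.
- $\mathcal D_2$: the atom $x$ is irregular, or an atom of $X$ within $R'$ of $x-r$ feels a force of size at least $\varphi$.

Regular atoms are $s_0$-separated, so any ball of radius $R'$ holds at most $C$ of them. Each atom with a large force is therefore counted at most $C$ times by regular atoms. Lemmas 2–4 give

$$
\nu(\mathcal D_1)+\nu(\mathcal D_2)\le Ce^{-c\varphi^2/\eta}.
$$

The constants are absolute because the list of shells is finite.

Suppose $(x,X)\notin\mathcal D_1$. Then some $y\in X$ lies in the shell of $x$, and the force on it is smaller than $\varphi$. By Lemma 5, moving $x$ to $x+r$ changes that force by at least $2\varphi$. Hence $(x+r,X)\in\mathcal D_2$.

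Split (12) according to whether $(x,X)\in\mathcal D_1$, and apply the Cauchy-Schwarz inequality to each part:

$$
\rho_1(r)\le\sqrt{\rho\,\nu(\mathcal D_1)}+\sqrt{\rho\,\nu(\mathcal D_2)}\le Ce^{-c\min(|r|^2,1)/\eta}.
$$

This proves (1).

To obtain (2), let $G_q(r)=V^{-1}\sum_ke^{-k^2/(2q^2)}e^{ik\cdot r}$. This periodized Gaussian is nonnegative, has integral 1, and is at most $(q+1/L)^3$. By (1),

$$
\frac1V\sum_{|k|\le q}N_k\le e^{1/2}\int\rho_1(r)G_q(r)\,dr\le Ce^{-c/\eta}+C\eta^{3/2}(q+1/L)^3 .
$$

In physical units the first term is $C\sigma^{-3}\gamma^3e^{-c\gamma^5/\Lambda}$, where $\gamma=\sigma/\ell\ge1$. Since $\Lambda\le1$, the factor $\gamma^3$ is absorbed by reducing $c$. Lemma 2 gives $\gamma^3\ge c\max(1,\rho\sigma^3)$, and (2) follows.

We turn to the shape of $\rho_1$ and prove (3), again in reduced units. Let $|r|\le s_0/8$ and $\tau=1/(2\eta)\le\beta/2$. In each particle number sector, let $\Gamma\ge0$ be the kernel of $e^{-(\beta-\tau)H}$ times the Bose symmetrizer. The Feynman-Kac formula gives

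$$
\rho_1(r)=\frac1{ZV}\sum_NN\int dY\ \mathbb E_{Y+r}\Big[e^{-\int_0^\tau W(\omega_t)dt}\,\Gamma(\omega_\tau,Y)\Big].
$$

Here $\omega$ is Brownian motion with generator $\eta^2\nabla^2$, started from $Y$ with atom 1 displaced by $r$.

Write this path as one started from $Y$, with atom 1 shifted by $h_t=(1-t/\tau)r$. The Cameron-Martin formula supplies the weight

$$
\exp\Big[\frac{r\cdot\zeta}{2\eta^2\tau}-\frac{|r|^2}{4\eta^2\tau}\Big],
$$

where $\zeta$ is the displacement of atom 1 along the unshifted path.

Keep only unshifted paths that stay in the set $\Omega$ where atom 1 has $s>s_0/4$. On $\Omega$, (8) gives

$$
W(\omega+h)+W(\omega-h)\le2W(\omega)+C_1|r|^2 .
$$

Since $\rho_1(r)=\rho_1(-r)$, we may average the integrands for $\pm r$ and bound the average below by their geometric mean. The terms linear in $r$ cancel, leaving

$$
\rho_1(r)\ge e^{-C|r|^2/\eta}\,\frac1{ZV}\sum_NN\operatorname{Tr}\big(e^{-\tau H_\Omega}\Gamma\big),
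$$

where $H_\Omega$ is $H$ with Dirichlet conditions on $\partial\Omega$.

Let $f=[2s/s_0-1]_0^1$, evaluated for atom 1. The kernels are nonnegative, so replacing $e^{-\tau H_\Omega}$ by $fe^{-\tau H_\Omega}f$ can only lower the trace. Jensen's inequality and (6) then give

$$
\frac1{ZV}\sum_NN\operatorname{Tr}\big(e^{-\tau H_\Omega}\Gamma\big)\ge\nu(f^2)\exp\Big[-\frac{\tau\eta^2\nu(|\nabla f|^2)}{\nu(f^2)}\Big]\ge\nu(f^2)-\tau\eta^2\nu(|\nabla f|^2).
$$

For regular atoms, $f=1$ and $\nabla f=0$ almost everywhere. By Lemma 2, the right side is at least $\rho-Ce^{-c/\eta}$. This proves (3) and completes the proof of the Theorem. ∎

Under strong compression, (1) and (3) show that $-\ln[\rho_1(r)/\rho]$ at $|r|=c\ell$ lies between two constant multiples of $(\rho\sigma^3)^{5/3}/\Lambda$. The exponent in (1) therefore has the optimal order. Equation (2) shows that $n(k)$ has little weight on scales much smaller than $1/(\ell\sqrt\eta)$. A broadened condensate peak is thus limited in the same way as a sharp one.

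The simulated values quoted in Ref. [2] are $n_0<10^{-8}$ for a perfect crystal, 0.23% with about 1% of vacancies, and 0.5% for a quenched amorphous solid [9,10,17]. Each refers to a prepared structure in a small cell. The present bound is uniform in volume and includes whatever vacancies, dislocations, grain boundaries or disordered regions occur in equilibrium. At sufficiently high density it lies below any fixed positive limit, including $10^{-8}$.

The result has definite limits. The constants that the proof would supply are poor, and it does not improve the numerical value of the neutron limit at 41 bars. The Lennard-Jones potential is only a qualitative model of helium at very high pressure. The theorem does not treat quenched samples, bound the superfluid density, or show that $n_0$ is exactly zero.

In summary, the equilibrium condensate fraction of Lennard-Jones bosons obeys $n_0\le C\exp[-c(\rho\sigma^3)^{5/3}/\Lambda]$ in the thermodynamic limit, for $\Lambda\le1$, $\rho\sigma^3\ge1/3$ and $0\le T\le\Theta$. The bound follows from the near balance of forces on each atom and needs no assumption about crystalline order.
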